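\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\title[On van Ballegooijen's cascade]{On van Ballegooijen's cascade for randomly braided magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\p{\partial}
\def\eps{\varepsilon}
\def\les{\lesssim}
\renewcommand*{\div}{\ensuremath{\mathrm{div\,}}}
\newcommand{\curl}{\ensuremath{\mathrm{curl\,}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\renewcommand*{\bar}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
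\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study force-free equilibria of a magnetic field whose footpoints have undergone $n$ random large-scale displacements. Van Ballegooijen predicted that the electric current of these equilibria intensifies and cascades to exponentially small scales. We prove that, almost surely, in every equilibrium braid the current on the plates exceeds that of the unrelaxed field by a factor $\gtrsim\sqrt{n/\log n}$, and that on one plate a fixed fraction of it lies at wavenumbers above $e^{cn}$. We also show that the free energy is quadratic in $n$. The predicted exponential growth of the peak current is obtained under a bound on the total unsigned current.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1972 E.N.~Parker~\cite{Parker72} proposed that a magnetic field which has been tangled by the motion of its footpoints is in general unable to settle into a smooth equilibrium. The resulting current sheets would dissipate energy even in an almost perfect conductor, and this became one of the main theories for the heating of the solar corona~\cite{Parker83}. The proposal has been debated ever since; we refer to the review of Pontin and Hornig~\cite{PH20}. Van Ballegooijen~\cite{vB85,vB86,vB88} put forward a competing picture, in which the equilibria stay smooth, but random footpoint motions drive a {\em cascade} of the current to ever smaller scales. Either picture implies that braiding produces thin and intense currents. In this paper we prove this common conclusion for the full nonlinear equilibrium equations.

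We work in the cylinder $\Omega=D\times(0,L)$, where $D$ is the unit disc, and write points as $(x,z)$ and vectors as $B=(B_h,B_3)$. The force-free equations, with uniform flux through the two plates and a conducting wall, are
\begin{subequations}
\label{eq:FF}
\begin{align}
J:=\curl B&=\alpha B \qquad\mbox{in }\Omega\,, \label{eq:FF:a}\\
\div B&=0 \qquad\ \ \mbox{in }\Omega\,, \label{eq:FF:b}\\
B_3=1 \mbox{ on } D\times\{0,L\}\,,&\qquad B_h\cdot x=0 \mbox{ on }\Sigma:=\p D\times(0,L)\,, \label{eq:FF:c}
\end{align}
\end{subequations}
where the scalar function $\alpha$ is unknown. A {\em braid} is a field $B\in C(\bar\Omega)\cap C^1(\bar D\times(0,L))$ which satisfies \eqref{eq:FF:b}--\eqref{eq:FF:c} and
\begin{align*}
B_3>0 \mbox{ on }\bar\Omega\,,\qquad \int_0^L\norm{\nabla_xB(\cdot,z)}_{L^\infty}dz<\infty\,.
\end{align*}
This class leaves room for singularities of $\nabla B$ at the edges of the cylinder. The field lines of a braid are the graphs $z\mapsto X_z(x)$, where
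\begin{align*}
\p_zX_z=(B_h/B_3)(X_z,z)\,,\qquad X_0={\rm Id}\,.
\end{align*}
Two braids are {\em equivalent} if they have the same footpoint map $X_L$, and if their field lines on $\Sigma$ wind through the same angles. These data are conserved by any smooth ideal evolution which holds the plates fixed.

The footpoints are driven as follows. Fix $H_1,\ldots,H_m\in C^\infty(\bar D)$ which vanish on $\p D$, and let $\phi_i^t$ be the flow of $V_i=\nabla^\perp H_i=(-\p_2H_i,\p_1H_i)$. Choose $i_k\in\{1,\ldots,m\}$ and $t_k\in[-1,1]$ uniformly and independently. After $n$ displacements of the upper plate, the uniform field $e_3$ has acquired the footpoint map
\begin{align*}
\Phi_n=\phi_{i_n}^{t_n}\circ\cdots\circ\phi_{i_1}^{t_1}\,.
\end{align*}
Its equivalence class is that of the {\em unrelaxed braid}
\begin{align}
B^{n,L}(x,z)=e_3+\eps\sum_{k=1}^n t_k\,\zeta(\eps z-k+1)\,(V_{i_k}(x),0)\,,\qquad \eps:=\frac nL\,,
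\label{eq:unrelaxed}
\end{align}
where $\zeta\in C_0^\infty(0,1)$ has integral $1$. We take $L\geq n$, so that $\|B^{n,L}-e_3\|_{C^r}\leq C_r\eps$ for every $r$. In particular, the unrelaxed current is $\les\eps$ and varies on horizontal scales of order one, however large $n$ is. We assume that the group $G$ generated by the flows $\phi_i^t$ is non-degenerate, in the sense that
\begin{itemize}
\item[(H1)] $G$ acts transitively on ordered triples of distinct points of $D$;
\item[(H2)] the action of $G$ on the bundle of directions $\bar D\times\RP^1$ has no invariant probability measure.
\end{itemize}
A family of low-order polynomials with these properties is given in Remark~\ref{rem:example}. Throughout, the constants $c,C>0$, and those implicit in $\les$, depend only on $H_1,\ldots,H_m$ and $\zeta$.

The difficulty of the problem is that for large $n$ the equilibria equivalent to \eqref{eq:unrelaxed} are out of reach of perturbation theory. They are not known to exist or to be unique, and their field lines need not stay close to those of $B^{n,L}$. Any estimate for them has to be extracted from the topology alone.

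\subsection{Motivation behind the cascade}

Van Ballegooijen~\cite{vB88} and Miki\'c, Schnack, and Van Hoven~\cite{MSV89} computed the equilibria produced by a sequence of random shears of the footpoints. They found that the thickness of the current layers decreases exponentially with the number of displacements, and that the peak current increases exponentially. The closest theoretical work is that of Pontin and Hornig~\cite{PH15}. Since $\alpha$ is constant along field lines, they argue that a profile of $\alpha$ with large-scale variations on one plate must inherit the small scales of the footpoint map on the other plate. This argument leaves the amplitude of the variations undetermined. For instance, it does not exclude an equilibrium with constant $\alpha$, which has no current layers at all. To our knowledge, no lower bound on this amplitude has been proved for random braiding.

A related question is the rate at which energy is stored. Sturrock and Uchida~\cite{SU81} estimated it from the twist of flux tubes, and obtained linear growth in time, while Parker~\cite{Parker83} argued for quadratic growth. Berger~\cite{Berger93} bounded the energy of a braid from below by the square of its crossing number, and predicted that random motions make the crossing number grow linearly. The gap between these two rates is the source of our lower bound on the current. Twist performs a random walk, entanglement accumulates linearly, and an exact identity forces the current to make up the difference.

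\subsection{Main Results}
The paper contains the following results.

In Section~\ref{sec:virial} we prove that the free energy of a force-free braid is bounded by $\int_D\alpha S\,dx$, where $S$ is the field line helicity, a topological invariant. This follows from the identity in Theorem~\ref{thm:virial}, which is obtained with a dilation multiplier, as in the uniqueness theorem of Knops and Stuart~\cite{KS84}. It is a force-free counterpart of a conservation law for the Euler equations found by Shankar~\cite{Shankar17}, which Alazard and Said~\cite{AS26} have used to prove generic creation of small scales.

In Section~\ref{sec:gaps} we establish spectral gaps for the motion of two footpoints, and for the entanglement of three footpoints. The first gap yields exponential mixing, by the route which is familiar on closed manifolds~\cite{DKK04,BBP22}. Our proof of Theorem~\ref{thm:gaps} accommodates the wall, and combines the invariant measure argument of Furstenberg~\cite{Furstenberg63} with the theorem of Kesten~\cite{Kesten59}.

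In Section~\ref{sec:energy} we deduce that, almost surely, the least free energy in the class of $B^{n,L}$ is comparable to $n^2/L$; see Theorem~\ref{thm:energy}. The passage from entanglement to energy follows Berger~\cite{Berger93} and Gambaudo and Lagrange~\cite{GL00}. For related results on random walks in the braid group and in groups of Hamiltonian diffeomorphisms, see~\cite{MM07} and~\cite{Dawid26}.

In Section~\ref{sec:cascade} we prove our main result, Theorem~\ref{thm:main}. Almost surely, for all large $n$, every force-free braid equivalent to $B^{n,L}$ satisfies
\begin{align*}
\norm{\alpha(\cdot,0)}_{L^2(D)}\geq c\,\eps\sqrt{\frac{n}{\log n}}\,,\qquad
\max_{z\in\{0,L\}}\norm{\nabla\alpha(\cdot,z)}_{L^2(D)}\geq\eps\, e^{cn}\,.
\end{align*}
Thus the cascade to exponentially small scales takes place, and relaxation amplifies the current by an unbounded factor. No minimality or stability of the equilibrium is assumed. The theorem also shows that the peak current is at least $\eps e^{cn}$ if the total unsigned current is $\les\eps$.

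We do not prove the exponential law for the peak current without this last hypothesis, and we do not decide whether smooth equilibria exist. These questions are discussed in Section~\ref{sec:open}.

\section{A virial identity for force-free braids}
\label{sec:virial}

For any braid, the maps $X_z$ are $C^1$ diffeomorphisms of $\bar D$ which depend continuously on $z\in[0,L]$, and \eqref{eq:FF:b} gives the conservation of flux
\begin{align}
B_3(X_z(x),z)\det\nabla X_z(x)=1\,.
\label{eq:flux}
\end{align}
We write $b=B-e_3$. By \eqref{eq:flux}, $b_3$ has zero mean on each cross-section, so that $\int_\Omega|b|^2=\int_\Omega(|B|^2-1)$ is twice the free energy. If \eqref{eq:FF:a} holds, then $\div(\alpha B)=0$ in the sense of distributions, and hence
\begin{align}
\alpha(X_z(x),z)=\alpha_0(x)
\label{eq:alpha}
\end{align}
for some $\alpha_0\in C(\bar D)$. We denote by $\alpha_L=\alpha_0\circ X_L^{-1}$ the trace on the upper plate, and by $\bar\alpha$ the common mean of $\alpha_0$ and $\alpha_L$. Since $B_3=1$ on the plates, these traces are the normal current densities there.

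Let $\lambda=\frac12(x_1dx_2-x_2dx_1)$. For $x\in\p D$, let $\Delta\theta(x)$ be the angle through which the field line starting at $x$ winds. The following characterization of the field line helicity is known~\cite{YH13}, and we include a proof in order to fix the gauge.

\begin{lemma}[\bf Field line helicity]
\label{lem:gauge}
For every braid there is a field $a\in C(\bar\Omega)\cap C^1(\bar D\times(0,L))$, normal to $\p\Omega$, with $\curl a=b$. The integral $S(x)$ of $A=\frac12(x^\perp,0)+a$ along the field line starting at $x$ satisfies
\begin{align}
dS=X_L^*\lambda-\lambda \mbox{ in } D\,,\qquad S=\tfrac12\Delta\theta\mbox{ on }\p D\,.
\label{eq:S}
\end{align}
In particular, $S$ depends only on the equivalence class of the braid.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
On each cross-section, solve $\Delta\chi=b_3$ with zero Neumann data, and $\Delta\psi=\nabla^\perp\cdot b_h$ with zero Dirichlet data. The Hodge decomposition of $b_h$ is then $b_h=-\nabla\p_z\chi+\nabla^\perp\psi$, so that $a=(\nabla^\perp\chi,-\psi)$ satisfies $\curl a=b$. Its regularity follows from Schauder and $L^p$ estimates on $D$. Its tangential part vanishes on $\Sigma$ by the boundary conditions, and on the plates because $b_3=0$ there.

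Now $\curl A=B$, and no flux crosses the strip swept out by the field lines which start on a given curve in $D$. Stokes' theorem on this strip gives the first identity in \eqref{eq:S}. Along a field line in $\Sigma$ only $\lambda$ contributes to $S$, which gives the second one.
\end{proof}

\begin{theorem}[\bf Virial identity]
\label{thm:virial}
Every force-free braid satisfies
\begin{align}
\int_D\alpha_0\,S\,dx=\cE:=\int_\Omega\Bigl(|b_h|^2+\frac12b_3^2\Bigr)+\frac14\int_\Sigma|b|^2\,.
\label{eq:virial}
\end{align}
Moreover, $\pi L\,\bar\alpha^2\leq8\,\cE$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:virial}]
We compute $\int_\Omega J\cdot A$ in two ways. The integrations by parts are performed on $D\times(\delta,L-\delta)$, and we let $\delta\to0$ using that $a$, $b$, and $J=\alpha B$ are continuous on $\bar\Omega$. By \eqref{eq:flux} and \eqref{eq:alpha},
\begin{align*}
\int_\Omega J\cdot A=\int_\Omega\alpha\,B\cdot A=\int_D\alpha_0\,S\,dx\,.
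\end{align*}
On the other hand, let $\xi=\frac12(x,0)$, so that $A=e_3\times\xi+a$. Since $J=\curl b$ and $a$ is normal to the boundary, we have $\int_\Omega J\cdot a=\int_\Omega|b|^2$. The equation $J\times B=0$ gives
\begin{align*}
J\cdot(e_3\times\xi)=\xi\cdot(J\times e_3)=-\xi\cdot(J\times b)=-\xi\cdot\div T\,,\qquad T:=b\otimes b-\tfrac12|b|^2\,{\rm Id}\,.
\end{align*}
Let $N$ be the outer normal. Then $b\cdot N=0$ on $\p\Omega$, while $\xi\cdot N$ equals $0$ on the plates and $\frac12$ on $\Sigma$. Therefore,
\begin{align*}
\int_\Omega J\cdot(e_3\times\xi)=\int_\Omega T:\nabla\xi+\frac12\int_{\p\Omega}|b|^2\,\xi\cdot N=-\frac12\int_\Omega b_3^2+\frac14\int_\Sigma|b|^2\,,
\end{align*}
and \eqref{eq:virial} follows. Lastly, for each $z\in(0,L)$ we have $\pi\bar\alpha=\int_DJ_3\,dx=\int_{\p D}b_h\cdot x^\perp ds$. Squaring, applying the Cauchy--Schwarz inequality, and integrating in $z$, we obtain $\pi L\bar\alpha^2\leq2\int_\Sigma|b|^2\leq8\cE$.
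\end{proof}

\section{Two spectral gaps for the footpoint motion}
\label{sec:gaps}

Let $M_k\subset D^k$ be the set of $k$-tuples of distinct points, with Lebesgue measure. Identifying $D$ with a subset of $\CC$, we define the {\em shape} of a triple $\bx=(x^1,x^2,x^3)\in M_3$ by
\begin{align*}
w(\bx)=\frac{x^3-x^1}{x^2-x^1}\in Y:=\CC\setminus\{0,1\}\,.
\end{align*}
The group $\Gamma=\pi_1(Y,\frac12)$ is freely generated by the circles $\gamma_0,\gamma_1$ of radius $\frac12$ about $0$ and $1$. Let $\widetilde M\to M_3$ be the pullback under $w$ of the universal cover of $Y$, equipped with the lifted measure. It is connected, since $M_3$ is connected and $w$ has the continuous section $w\mapsto(0,1,w)/(2+2|w|)$. The flows $\phi_i^t$ act diagonally on $M_k$, and they lift to measure preserving flows on $\widetilde M$ which commute with the deck group $\Gamma$. On each of these spaces we set
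\begin{align*}
Pf=\frac1{2m}\sum_{i=1}^m\int_{-1}^1f\circ\phi_i^t\,dt\,,\qquad\mbox{so that}\qquad\EE\,[f\circ\Phi_n]=P^nf\,.
\end{align*}

\begin{theorem}[\bf Spectral gaps]
\label{thm:gaps}
Assume {\rm (H1)--(H2)}. There exists $\varrho\in(0,1)$ such that $P$ has norm at most $\varrho$ on the zero mean subspace of $L^2(M_2)$, and on $L^2(\widetilde M)$.
\end{theorem}

In the next two lemmas $M$ is either $M_2$ or $\widetilde M$; in the first case the deck group is understood to be trivial. A {\em word} is a family of maps $g_\bt=\phi_{j_r}^{\tau_r}\circ\cdots\circ\phi_{j_1}^{\tau_1}$, with fixed indices and with parameter $\bt=(\tau_1,\ldots,\tau_r)$. A sequence of unit vectors $f_l\in L^2(M)$ is {\em almost invariant} if, for every word, $\norm{f_l\circ g_\bt-f_l}_{L^2}\to0$ uniformly for bounded $\bt$.

\begin{lemma}[\bf No escape of mass]
\label{lem:tight}
If $f_l$ is almost invariant then, along a subsequence, the projections of the measures $|f_l|^2$ to $M_2$, respectively $M_3$, form a tight family.
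\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
It suffices to prove tightness in $M_2$ for the marginal $\nu_l$ of each pair of points. The space $M_2$ is an open subset of the compact space
\begin{align*}
Z=\bigl\{(x,y,\ell)\in\bar D\times\bar D\times\RP^1\colon y-x\in\ell\bigr\}\,.
\end{align*}
Each $g\in G$ acts continuously on $Z$, by applying the matrix $\int_0^1\nabla g(x+s(y-x))\,ds$ to $\ell$. Since $|f_l|^2\circ g-|f_l|^2\to0$ in $L^1$, every weak limit $\nu$ of $\nu_l$ on $Z$ is $G$-invariant. The restriction of $\nu$ to the invariant set $\{x=y\}$ is an invariant measure on $\bar D\times\RP^1$, and so it vanishes by (H2). The restriction to $\{x\in\p D\}$ vanishes as well, since its image under $(x,y,\ell)\mapsto(x,T_x\p D)$ is invariant. The same holds for $\{y\in\p D\}$. Thus $\nu(M_2)=1$, which gives tightness along the subsequence.
\end{proof}

\begin{lemma}[\bf Local constancy]
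\label{lem:local}
If $f_l$ is almost invariant and $K\subset M$ is compact, then
\begin{align*}
\lim_{l\to\infty}\sum_\gamma\int_{\gamma K}\int_{\gamma K}|f_l(p)-f_l(q)|^2\,dp\,dq=0\,,
\end{align*}
where the sum is over the deck group.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The orbit of a point $p$ is the union of the images of countably many smooth maps $\bt\mapsto g_\bt(p)$. By (H1) it has positive measure, and so by Sard's theorem one of these maps has a regular point. Hence all orbits are open, and since $M$ is connected there is only one. By extending the word we find, for any $p,q\in M$, a word $g_\bt$ such that $\bt\mapsto g_\bt(p)$ takes the value $q$ at a regular point.

The implicit function theorem then provides neighborhoods $U\ni p$ and $W\ni q$, and a ball $Q$ of parameters, such that
\begin{align*}
\int_WF(q')\,dq'\leq C\int_QF(g_\bt(p'))\,d\bt\qquad\mbox{for all }p'\in U\mbox{ and all }F\geq0\,.
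\end{align*}
The same estimate holds for $\gamma U$ and $\gamma W$, and we may assume that the sets $\gamma U$ are disjoint. It follows that
\begin{align*}
\sum_\gamma\int_{\gamma U}\int_{\gamma W}|f_l(p')-f_l(q')|^2\,dq'\,dp'\leq C\int_Q\norm{f_l\circ g_\bt-f_l}_{L^2}^2\,d\bt\to0\,.
\end{align*}
Finitely many products $U\times W$ cover $K\times K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
By Stone's theorem, $P=\frac1m\sum_i\sin(\Lambda_i)/\Lambda_i$, where $\Lambda_i$ is the self-adjoint generator of the $i$-th flow. In particular $-1/\pi\leq P\leq1$. If $P$ has norm $1$ on one of the two spaces, then this space contains unit vectors with $\langle(1-P)f_l,f_l\rangle\to0$. Since
\begin{align*}
|e^{\sqrt{-1}\,ty}-1|^2\leq C_T\Bigl(1-\frac{\sin y}{y}\Bigr)\qquad\mbox{for }|t|\leq T\,,
\end{align*}
the spectral theorem shows that $f_l$ is almost invariant. We pass to the subsequence of Lemma~\ref{lem:tight}.

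Consider first $M_2$, which has measure $\pi^2$. Choose a compact set $K$ with $|K|\geq\pi^2/2$ and $\int_{K^c}|f_l|^2\leq\frac14$. Since $f_l$ has zero mean, its average $c_l$ over $K$ satisfies $|K||c_l|^2\leq\pi^2/(4|K|)\leq\frac12$. By Lemma~\ref{lem:local} we have $f_l-c_l\to0$ in $L^2(K)$. Thus $1=\norm{f_l}_{L^2}^2\leq\frac34+o(1)$, a contradiction.

Next consider $\widetilde M$. Choose a compact set $K$ such that $\sum_\gamma\int_{\gamma K}|f_l|^2\geq\frac12$. Enlarging $K$, we may assume that it contains $E\cup\gamma_0E\cup\gamma_1E$, where $E$ is a small ball with disjoint translates. The averages $c_l(\gamma)$ of $f_l$ over $\gamma E$ form an element of $\ell^2(\Gamma)$. Lemma~\ref{lem:local} gives
\begin{align}
\sum_\gamma\int_{\gamma K}|f_l-c_l(\gamma)|^2\to0\,,
\label{eq:averages}
\end{align}
and in particular $\sum_\gamma|c_l(\gamma\gamma_i)-c_l(\gamma)|^2\to0$ for $i=0,1$. The adjacency operator of the $4$-regular tree has norm $2\sqrt3$, by~\cite{Kesten59}, which means that
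\begin{align*}
\sum_{i=0,1}\sum_\gamma|c_l(\gamma\gamma_i)-c_l(\gamma)|^2\geq(4-2\sqrt3)\norm{c_l}_{\ell^2}^2\,.
\end{align*}
Hence $c_l\to0$ in $\ell^2$, and \eqref{eq:averages} contradicts the choice of $K$.
\end{proof}

\begin{remark}[\bf An explicit family of displacements]
\label{rem:example}
Hypotheses (H1)--(H2) hold for the stream functions $(1-|x|^2)q$, where $q$ ranges over the monomials of degree at most $5$. Let $\mathcal V$ be the linear span of the corresponding vector fields. Given $\bx\in M_3$, take $q=\ell\,|x-x^2|^2|x-x^3|^2$, where $\ell$ is affine and vanishes at $x^1$. This produces a field in $\mathcal V$ which has any prescribed value at $x^1$ and vanishes at $x^2$ and $x^3$. By symmetry $\mathcal V$ spans the tangent space of $M_3$, and (H1) follows by connectedness.

An invariant measure $\nu$ on $\bar D\times\RP^1$ satisfies $\div(\nu\widehat V)=0$ for the lift $\widehat V$ of each $V\in\mathcal V$. At an interior point the $2$-jet of the stream function is arbitrary, so the lifts span the tangent space, and $\nu$ has a smooth density on $D\times\RP^1$. Given $(x,\ell)$ in this set, choose $V$ with $V(x)=0$, such that $\nabla V(x)$ is hyperbolic and has $\ell$ as an eigenline. At $(x,\ell)$ we then have $\widehat V=0$ and $\div\widehat V\neq0$, so the density vanishes. Thus $\nu$ projects to an invariant measure on $\p D$. However, $q=1$ and $q=x_1$ induce the fields $-2\p_\theta$ and $-2\cos\theta\,\p_\theta$ on $\p D$, and these have no common invariant probability measure. This proves (H2).
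\end{remark}

\section{Growth of the energy as $n\to\infty$}
\label{sec:energy}

\begin{theorem}[\bf Quadratic growth of the free energy]
\label{thm:energy}
Assume {\rm (H1)--(H2)}. Almost surely, for all sufficiently large $n$ and all $L\geq n$, we have
\begin{align}
c\,\frac{n^2}{L}\leq\inf_B\int_\Omega|B-e_3|^2\leq C\,\frac{n^2}{L}\,,
\label{eq:energy}
\end{align}
where the infimum is taken over all braids equivalent to $B^{n,L}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The upper bound follows by taking $B=B^{n,L}$. For the lower bound, let $B$ be any equivalent braid. By the Alexander trick, a loop of orientation preserving homeomorphisms of $\bar D$ is contractible if its restriction to $\p D$ is. Hence the paths $z\mapsto X_z$ associated with $B$ and $B^{n,L}$ are homotopic with fixed endpoints.

The slit plane $Y_0=\CC\setminus((-\infty,0]\cup[1,\infty))$ is star-shaped about $\frac12$. For almost every $\bx\in M_3$ the path $z\mapsto w(X_z\bx)$ starts and ends in $Y_0$, and we close it up by two segments to $\frac12$. The class $\beta_n(\bx)\in\Gamma$ of the resulting loop does not depend on $B$ or $L$. We denote its word length by $|\beta_n(\bx)|$.

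We first show that $|\beta_n|$ grows linearly. Let $F\subset\widetilde M$ be the sheet over $w^{-1}(Y_0)$ determined by the base point, and let $F_R=\bigcup_{|\gamma|\leq R}\gamma F$. Then $|F|=\pi^3$ and $|F_R|\leq2\cdot3^R\pi^3$. The lift of $\Phi_n$ sends the point of $F$ over $\bx$ into $\beta_n(\bx)F$, and so Theorem~\ref{thm:gaps} gives
\begin{align*}
\EE\,\bigl|\{\bx\colon|\beta_n(\bx)|\leq R\}\bigr|=\langle P^n{\bf 1}_{F_R},{\bf 1}_F\rangle\les\varrho^n3^{R/2}\,.
\end{align*}
Take $R=\kappa n$, where $\kappa>0$ satisfies $\varrho\,3^{\kappa/2}<1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{align}
\int_{M_3}|\beta_n(\bx)|\,d\bx\geq\frac{\pi^3}{2}\kappa n
\label{eq:drift}
\end{align}
for all large $n$.

Next, we bound $|\beta_n|$ in terms of $B$. For $|\theta|<\pi/2$, consider the ray from $0$ in the direction $-(\cos\theta,\sin\theta)$, and the ray from $1$ in the direction $(\cos\theta,\sin\theta)$. Their complement is simply connected, and each is crossed once by the corresponding generator and not by the other. For almost every $\theta$ our loop is transverse to both rays, and its crossings spell a word which represents $\beta_n(\bx)$. Integrating the number of crossings over $\theta$, we find that $\pi|\beta_n(\bx)|$ is at most the sum of the total variations of $\arg w$ and $\arg(w-1)$ along the loop. The two segments contribute at most $4\pi$. Setting
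\begin{align*}
\Theta(x,y)=\int_0^L\bigl|\p_z\arg\bigl(X_z(x)-X_z(y)\bigr)\bigr|\,dz\,,
\end{align*}
we arrive at
\begin{align}
\pi|\beta_n(\bx)|\leq4\pi+2\Theta(x^1,x^2)+\Theta(x^1,x^3)+\Theta(x^2,x^3)\,.
\label{eq:word}
\end{align}
The change of variables \eqref{eq:flux}, and Schur's test with $\sup_x\int_D|x-y|^{-1}dy=2\pi$, yield
\begin{align}
\int_{D^2}\Theta\,dx\,dy\leq2\int_0^L\!\!\int_{D^2}\frac{|b_h(x,z)|\,B_3(y,z)}{|x-y|}\,dx\,dy\,dz\leq4\pi\norm{b}_{L^2}\bigl(\sqrt{\pi L}+\norm{b}_{L^2}\bigr)\,.
\label{eq:Theta}
\end{align}
Combining \eqref{eq:drift}--\eqref{eq:Theta}, we obtain $n\les\norm{b}_{L^2}(\sqrt L+\norm{b}_{L^2})$ for large $n$. If $\norm{b}_{L^2}^2\leq L$, this is the desired bound. Otherwise $\norm{b}_{L^2}^2>L\geq n^2/L$.
\end{proof}

\section{Intense and thin currents}
\label{sec:cascade}

We denote by $\Pi_{\geq k}$ the orthogonal projection in $L^2(D)$ onto the Neumann eigenfunctions of $-\Delta$ with eigenvalue at least $k^2$. For a force-free braid, \eqref{eq:flux} and \eqref{eq:alpha} show that the total unsigned current
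\begin{align*}
I:=\int_D|J_3(x,z)|\,dx=\norm{\alpha_0}_{L^1}
\end{align*}
is the same on all cross-sections.

\begin{theorem}[\bf The current cascade]
\label{thm:main}
Assume {\rm (H1)--(H2)}. There exist a constant $c>0$ and an almost surely finite random integer $n_0$ with the following property. Let $n\geq n_0$, $L\geq n$, and $\eps=n/L$. Then every force-free braid equivalent to $B^{n,L}$ satisfies
\begin{subequations}
\label{eq:main}
\begin{align}
\norm{\alpha_0-\bar\alpha}_{L^2}&\geq c\,\eps\sqrt{\frac{n}{\log n}}\,,\label{eq:main:a}\\
\max_{z\in\{0,L\}}\norm{\Pi_{\geq e^{cn}}\alpha_z}_{L^2}&\geq\frac14\norm{\alpha_0-\bar\alpha}_{L^2}\,,\label{eq:main:b}\\
\norm{\alpha_0}_{L^2}&\geq\frac{c\,\eps}{n}\exp\Bigl(\frac{c\,n\,\eps^2}{I^2}\Bigr)\,,\label{eq:main:c}\\
\frac1L\int_\Omega|J|^2&\geq c\min\Bigl\{\frac{\eps^2n}{\log n},\,1\Bigr\}\,.\label{eq:main:d}
\end{align}
\end{subequations}
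\end{theorem}

The gradient bound stated in the introduction follows from \eqref{eq:main:a}--\eqref{eq:main:b}, since $\norm{\nabla f}_{L^2}\geq k\norm{\Pi_{\geq k}f}_{L^2}$. If $I\leq K\eps$, then \eqref{eq:main:c} shows that the current grows exponentially, at a rate $\gtrsim K^{-2}$. Estimate \eqref{eq:main:d} concerns the Ohmic dissipation in the bulk, which for the unrelaxed braid is $\les\eps^2$ per unit length.

\begin{remark}[\bf Small perturbations of the uniform field]
\label{rem:small}
For fixed $\eps$, the braids $B^{n,n/\eps}$ are the restrictions of a single smooth field on $\bar D\times[0,\infty)$, which lies within $C_r\eps$ of $e_3$ in $C^r$. Thus, for any $r$, $\delta>0$, and $K$, there is a smooth braid which is $\delta$-close to the uniform field in $C^r$, and which is not equivalent to any force-free braid with $\norm{J}_{L^\infty}\leq K$. In particular, no small data theory for \eqref{eq:FF} can bound the current uniformly in the length of the loop.
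\end{remark}

\subsection{Fluctuations of the field line helicity}
Let $S_n$ be the field line helicity of $B^{n,L}$. In contrast with the entanglement \eqref{eq:drift}, it grows only diffusively. We prove this with the forward-backward martingale decomposition of Lyons and Zheng~\cite{LZ88}.

\begin{lemma}
\label{lem:S}
We have $\norm{S_n}_{L^\infty}\les n$. There is a constant $C_0$ such that almost surely, for all large $n$,
\begin{align}
\int_D\exp\Bigl(\frac{S_n^2}{C_0n}\Bigr)dx\leq n^2\,,\qquad\mbox{and hence}\qquad\norm{S_n}_{L^2}^2\les n\log n\,.
\label{eq:S:bound}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Define
\begin{align*}
s(i,t;x)=\int_0^t\bigl(\lambda(V_i)-H_i\bigr)(\phi_i^\tau(x))\,d\tau\,.
\end{align*}
Cartan's formula gives $ds=(\phi_i^t)^*\lambda-\lambda$, and on $\p D$ the function $s$ is half of the winding angle. Writing $y_k=\Phi_k(x)$ and $y_0=x$, we deduce from \eqref{eq:S} that
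\begin{align*}
S_n(x)=\sum_{k=1}^ns(i_k,t_k;y_{k-1})\,.
\end{align*}
Since $|s|\leq C_1$ for $|t|\leq1$, the first claim follows.

Now let $x$ be uniformly distributed in $D$, independently of the displacements, and set $h(y)=\EE\,s(i_1,t_1;y)$. Then $\mathcal M=S_n-\sum_{k=0}^{n-1}h(y_k)$ is a sum of $n$ martingale differences bounded by $2C_1$. Because the flows preserve area, the reversed path $y_n,\ldots,y_0$, with the displacements $(i_n,-t_n),\ldots,(i_1,-t_1)$, has the same law as the original one. Moreover, $s(i,-t;\phi_i^t(y))=-s(i,t;y)$. It follows that $\mathcal M'=-S_n-\sum_{k=1}^nh(y_k)$ has the same law as $\mathcal M$. Since
\begin{align*}
2S_n=\mathcal M-\mathcal M'+h(y_0)-h(y_n)\,,
\end{align*}
Azuma's inequality shows that $|S_n|>r+C_1$ has probability at most $4\exp(-r^2/(8C_1^2n))$. For a sufficiently large $C_0$, the integral in \eqref{eq:S:bound} therefore has expectation bounded uniformly in $n$. The first bound in \eqref{eq:S:bound} follows from Markov's inequality and the Borel--Cantelli lemma, and the second one from Jensen's inequality.
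\end{proof}

\subsection{Mixing of the low modes}
Let $\varphi_1,\varphi_2,\ldots$ be the real, orthonormal, non-constant Neumann eigenfunctions, in order of increasing eigenvalue. Let $\Pi$ be the projection onto the first $N=\lfloor\varrho^{-n/4}\rfloor$ of them, and let $U_nf=f\circ\Phi_n$.

\begin{lemma}
\label{lem:mixing}
Almost surely, $\norm{\Pi U_n\Pi}_{L^2\to L^2}\leq\frac12$ for all large $n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
The function $\varphi_q\otimes\varphi_q$ has zero mean and unit norm on $M_2$. By Theorem~\ref{thm:gaps},
\begin{align*}
\EE\,\langle U_n\varphi_q,\varphi_p\rangle^2=\langle P^n(\varphi_q\otimes\varphi_q),\varphi_p\otimes\varphi_p\rangle\leq\varrho^n\,.
\end{align*}
Thus the square of the Hilbert--Schmidt norm of $\Pi U_n\Pi$ has expectation at most $N^2\varrho^n\leq\varrho^{n/2}$, which is summable in $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
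We choose $n_0$ so that the conclusions of Theorem~\ref{thm:energy} and of Lemmas~\ref{lem:S} and~\ref{lem:mixing} hold for $n\geq n_0$, and we increase it below by a deterministic amount. These conclusions involve only the displacements, so $n_0$ does not depend on $L$ or on the equilibrium. From \eqref{eq:virial} and \eqref{eq:energy} we have
\begin{align}
\int_D\alpha_0S_n\,dx=\cE\gtrsim\frac{n^2}{L}=\eps n\,.
\label{eq:key}
\end{align}

\subsubsection{The amplitude}
By Theorem~\ref{thm:virial}, \eqref{eq:S:bound}, and the bound $\cE L\gtrsim n^2$,
\begin{align*}
\Bigl|\bar\alpha\int_DS_n\,dx\Bigr|\les\sqrt{\frac\cE L}\,\sqrt{n\log n}\les\cE\sqrt{\frac{\log n}{n}}\,.
\end{align*}
For large $n$ the left side is at most $\cE/2$. Hence $\cE/2\leq\norm{\alpha_0-\bar\alpha}_{L^2}\norm{S_n}_{L^2}$, and \eqref{eq:main:a} follows from \eqref{eq:S:bound} and \eqref{eq:key}.

\subsubsection{The length scale}
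Let $f_0=\alpha_0-\bar\alpha$ and $f_L=\alpha_L-\bar\alpha$. By \eqref{eq:alpha} we have $f_0=U_nf_L$, so the two functions have the same $L^2$ norm $\sigma$. Lemma~\ref{lem:mixing} gives
\begin{align*}
\sigma^2=\langle f_0,U_nf_L\rangle\leq\tfrac12\sigma^2+\sigma\norm{(1-\Pi)f_0}_{L^2}+\sigma\norm{(1-\Pi)f_L}_{L^2}\,.
\end{align*}
One of the last two norms is therefore at least $\sigma/4$. By Weyl's law the eigenvalue of $\varphi_{N+1}$ is $\gtrsim N$, and so it exceeds $e^{2cn}$ if $c$ is small and $n$ is large. This proves \eqref{eq:main:b}.

\subsubsection{Concentration}
From \eqref{eq:key} and $\norm{S_n}_{L^\infty}\les n$ we obtain $I\gtrsim\eps$. For the probability density $\mu=|\alpha_0|/I$, \eqref{eq:key} gives $\cE^2\leq I^2\int_DS_n^2\,\mu\,dx$. Using Jensen's inequality, the Cauchy--Schwarz inequality, and \eqref{eq:S:bound}, we deduce
\begin{align*}
\exp\Bigl(\frac{\cE^2}{2C_0nI^2}\Bigr)\leq\int_D\exp\Bigl(\frac{S_n^2}{2C_0n}\Bigr)\mu\,dx\leq n\norm{\mu}_{L^2}=\frac nI\norm{\alpha_0}_{L^2}\,.
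\end{align*}
Together with $\cE\gtrsim\eps n$ and $I\gtrsim\eps$, this is \eqref{eq:main:c}.

\subsubsection{The current in the bulk}
Extend $S_n$ to $\Omega$ by $\widetilde S(X_z(x),z)=S_n(x)$. By \eqref{eq:flux} and \eqref{eq:alpha},
\begin{align*}
\int_\Omega J_3\,\widetilde S=L\cE\,,\qquad\int_\Omega B_3\,\widetilde S^2=L\norm{S_n}_{L^2}^2\,.
\end{align*}
Where $B_3\geq\frac12$ we have $\widetilde S^2\leq2B_3\widetilde S^2$. Elsewhere $|b_3|>\frac12$, so that $\widetilde S^2\les n^2b_3^2$. Hence $\int_\Omega\widetilde S^2\les Ln\log n+n^2\cE$, and the Cauchy--Schwarz inequality gives
\begin{align*}
\frac1L\int_\Omega J_3^2\gtrsim\frac{L\cE^2}{Ln\log n+n^2\cE}\gtrsim\min\Bigl\{\frac{\cE^2}{n\log n},\,\frac{L\cE}{n^2}\Bigr\}\,.
\end{align*}
In view of \eqref{eq:key}, this proves \eqref{eq:main:d} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Open problems}
\label{sec:open}
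We end with some parts of the braiding problem which our method does not reach.

\subsection{The peak current}
The identity \eqref{eq:key} can be satisfied in two ways. The current may be of size $\eps\sqrt n$ and spread over the cross-section, or it may concentrate on the exponentially small set of field lines on which $|S_n|$ is comparable to $n$. The exponential law observed in~\cite{vB88,MSV89} would follow if the second alternative were known to hold.
\begin{itemize}
\item[{\bf Q1.}] Is $\norm{\alpha}_{L^\infty}\geq\eps e^{cn}$ for every equilibrium, or at least for every energy minimizer, with no assumption on $I$?
\end{itemize}

\subsection{Reversed fields and other cross-sections}
The condition $B_3>0$ is part of our definition of a braid, and it is essential in the proof of Theorem~\ref{thm:energy}. A field line which doubles back can cross itself in projection, and such crossings are not controlled by \eqref{eq:Theta}. Also, the multiplier $\xi$ in Theorem~\ref{thm:virial} has no analogue in the periodic box used in many computations.
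\begin{itemize}
\item[{\bf Q2.}] Does Theorem~\ref{thm:main} extend to equilibria in which $B_3$ changes sign, and to the domain $\mathbb T^2\times(0,L)$?
\end{itemize}

\subsection{Parker's hypothesis}
Theorem~\ref{thm:main} shows that a randomly braided field either has no equivalent force-free braid, or has only ones with intense and exponentially fine currents. Choosing between these alternatives is the original problem of Parker.
\begin{itemize}
\item[{\bf Q3.}] Is $B^{n,L}$ equivalent to a force-free braid when $n$ is large?
\end{itemize}

\end{document}
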